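# The law of large numbers for generalized Dyson Brownian motion via the harmonic maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the law of large numbers of Li, Li and Xie for Dyson Brownian motion in a $C^2$ potential with $V''$ bounded below. The main difficulty is the uniqueness of weak solutions of the limit equation. We test that equation against an arctangent and apply the maximum principle for harmonic functions. The argument applies directly to arbitrary measure-valued solutions. It needs no density, finite energy or moments, and no further condition on $V$.

## 1. Introduction

### The theorem

Throughout, $\beta\ge1$, $V\in C^2(\mathbb R)$, and $V''\ge K$ for some $K\in\mathbb R$. Put $b=-V'/2$. Generalized Dyson Brownian motion is the system

$$
d\lambda^i=\sqrt{\frac{2}{\beta N}}\,dB^i+\frac1N\sum_{j\ne i}\frac{dt}{\lambda^i-\lambda^j}+b(\lambda^i)\,dt,\qquad 1\le i\le N, \tag{1}
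$$

started from given points $\lambda^1(0)<\dots<\lambda^N(0)$. Its empirical measure is $L_N(t)=\frac1N\sum_i\delta_{\lambda^i(t)}$. The systems for different $N$ live on one probability space, with arbitrary dependence between them.

Write $\mu(f)=\int f\,d\mu$ and

$$
Q(\mu,f)=\frac12\iint\frac{f'(r)-f'(s)}{r-s}\,\mu(dr)\,\mu(ds),
$$

where the integrand is $f''(s)$ on the diagonal. A *weak solution* of the McKean–Vlasov equation is a weakly continuous curve $(\mu_t)_{t\ge0}$ in the space $\mathcal P(\mathbb R)$ of probability measures such that

$$
\mu_t(f)=\mu_0(f)+\int_0^t\big[Q(\mu_\tau,f)+\mu_\tau(bf')\big]\,d\tau \tag{2}
$$

for all $t\ge 0$ and $f\in C_c^2(\mathbb R)$. We write $W_p$ for the Wasserstein distance, which may be infinite.

**Theorem.**

**(a)** *For every $\mu_0\in\mathcal P(\mathbb R)$ there is exactly one weak solution $(\mu_t)$ starting from $\mu_0$.*

**(b)** *If $L_N(0)\to\mu_0$ weakly, then almost surely $L_N\to\mu$ in $C([0,T],\mathcal P(\mathbb R))$ for every $T$. In particular, $\mathbb E[L_N(t)^{\otimes k}]\to\mu_t^{\otimes k}$ weakly for all $k$ and $t$ (propagation of chaos).*

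**(c)** *For $1\le p<\infty$, any two weak solutions satisfy $W_p(\mu_t,\nu_t)\le e^{-Kt/2}\,W_p(\mu_0,\nu_0)$.*

**(d)** *If $1\le p<\infty$ and $W_p(L_N(0),\mu_0)\to0$, then $\sup_{t\le T}W_p(\mathbb E L_N(t),\mu_t)\to0$ for every $T$.*

This contains the main theorem of Li, Li and Xie [LLX, Theorem 1.4], the uniqueness and contraction statements of their Theorem 1.3, and their Theorem 1.5. Their growth condition on $V$ and their logarithmic moment condition are not needed. Three points in the comparison need comment.

- The $W_p$ convergence in [LLX] is stated for $p<2$ with no $p$-th moment hypothesis, but its proof uses $\sup_N L_N(0)(x^2)<\infty$. With weak convergence, that bound implies the hypothesis of (d) for every $p<2$. The hypothesis of (d) is necessary, as $t=0$ shows.
- The contraction factor is printed in [LLX] as $e^{-Kt}$. For the drift $-V'/2$, the sharp factor is $e^{-Kt/2}$. Indeed, if $V=Kx^2/2$, adding $ce^{-Kt/2}$ to every coordinate of a solution of (1) gives another solution.
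- In [LLX] the test functions range over $C_b^2$. Every solution in that sense is a solution in ours. Lemma 1 gives the converse.

### Previous proofs

For quadratic $V$, the result is due to Chan [Ch], Rogers and Shi [RS], and Cépa and Lépingle [CL]. In that case the moments or the Stieltjes transform satisfy closed equations. Fourier methods give uniqueness for certain very regular perturbations [CG, F]. For more general potentials, the approaches I know are the following.

1. **Gradient flows.** [LLX] derive uniqueness from Otto's calculus on Wasserstein space. Berman and Önnheim [BÖ] point out that this computation needs regularity of weak solutions that is not established there. They prove convergence for quasi-convex potentials using the Ambrosio–Gigli–Savaré theory. They identify the limit by an evolution variational inequality, which bypasses uniqueness of weak solutions.
2. **Viscosity solutions.** Bertucci, Debbah, Lasry and Lions [BDLL, BLL] characterize the limiting distribution function as the unique viscosity solution of a nonlocal equation. Their uniqueness theory allows one-sided Lipschitz drifts. This route needs a comparison theorem for semicontinuous sub- and supersolutions. It also needs a separate argument, with auxiliary particle systems, to show that the limit is a viscosity solution.
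3. **Coupling different values of $N$.** Guillin, Le Bris and Monmarché [GLM] show that the empirical measures form a Cauchy sequence, and obtain rates. They assume second moments and a globally Lipschitz $V'$, which excludes quartic potentials. Their argument also bypasses uniqueness of weak solutions.

### What is new

The contribution is the proof of uniqueness in Section 3. For any weak solution, however singular, the function

$$
u(t,x,y)=\int\arctan\frac{x-s}{y}\,\mu_t(ds),\qquad y>0,
$$

is harmonic in $(x,y)$ and increasing in $x$. When $V=0$, equation (2) gives $u_t=u_xu_y$. Let $v$ come from a second solution. At a maximum of $u-v$ on a horizontal line we have $u_x=v_x$, and the maximum principle gives $u_y\le v_y$. Hence $u_t\le v_t$ there, and the maximum cannot grow. A general potential is handled by one Taylor expansion and by letting the line rise exponentially.

The proof thus uses no gradient flows, viscosity solutions, singular integrals or regularity theory. Because uniqueness holds among *all* weak solutions, convergence follows from Itô's formula and the Arzelà–Ascoli theorem. The method gives no rate in $N$.

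Several ingredients have precedents. Comparing distribution functions is the viewpoint of [BDLL]. For $V=0$, the equation for $u$ is an integrated form of the complex Burgers equation of [RS], and contraction in Kolmogorov distance is known from free convolution [BV]. Huang and Landon [HL] use a Taylor expansion of the drift and exponentially moving domains to prove rigidity for $C^4$ potentials. The particle computations in Section 4 are standard [RS, AGZ, GLM], and are included to keep the paper self-contained.

**Notation.** Put $\kappa=\max(0,-K/2)$. Then

$$
b'\le\kappa,\qquad \operatorname{sgn}(x)\,b(x)\le |b(0)|+\kappa|x|. \tag{3}
$$

If $\mu$ has mass at most one, then $|Q(\mu,f)|\le\frac12\|f''\|_\infty$. Constants $C$ may change from line to line.

## 2. Removing the cutoff

Let $\psi(x)=1+|b(x)|/(1+x^2)$. The following lemma allows us to test against the arctangent. It will also replace the usual tightness estimate for the particles.

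**Lemma 1.** *Let $(\mu_t)$ be a vaguely continuous curve of nonnegative measures of mass at most one. Suppose that $\mu_0(\mathbb R)=1$ and that (2) holds for all $f\in C_c^2$. Then:*

1. *Every $\mu_t$ has mass one, so $(\mu_t)$ is a weak solution.*
2. *Equation (2) holds for all $f\in C_b^2$, with the drift term read as the improper integral (4) below.*
3. *$\int_0^T\mu_t(\psi)\,dt<\infty$ for every $T$. In particular, the drift term converges absolutely if $f'(x)=O(x^{-2})$.*

*Proof.* Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$, and zero outside $[-2,2]$. Put $\chi_R(x)=\chi(x/R)$ for $R\ge1$.

By (3), the negative part of $b\chi_R'$ is at most $C\mathbf 1_{|x|\ge R}$, with $C$ independent of $R$. Its integral against $\mu_\tau(dx)\,d\tau$ over $[0,t]$ therefore tends to zero. Also $Q(\mu_\tau,\chi_R)=O(R^{-2})$. Taking $f=\chi_R$ in (2) gives

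$$
\mu_t(\mathbb R)-1=\lim_{R\to\infty}\int_0^t\mu_\tau(|b\chi_R'|)\,d\tau .
$$

The left side is nonpositive and the right side is nonnegative, so both vanish. This proves the first claim.

For $f\in C_b^2$, apply (2) to $f\chi_R$. We have just shown that the term containing $bf\chi_R'$ tends to zero. Bounded convergence then gives

$$
\mu_t(f)-\mu_0(f)-\int_0^tQ(\mu_\tau,f)\,d\tau=\lim_{R\to\infty}\int_0^t\mu_\tau(bf'\chi_R)\,d\tau, \tag{4}
$$

which is the second claim.

Finally, take $f=-(1+x^2)^{-1/2}$. By (3), $bf'=xb(x)(1+x^2)^{-3/2}$ is bounded above. So (4) and Fatou's lemma give $\int_0^T\mu_t(|bf'|)\,dt<\infty$. The third claim follows because $\psi\le C(1+|bf'|)$. ∎

## 3. Uniqueness

**Proposition 2.** *Let $(\mu_t)$ and $(\nu_t)$ be weak solutions, with distribution functions $F_t$ and $G_t$. Then for all $t\ge0$,*

$$
\sup_x\,(F_t-G_t)(x)\le\sup_x\,(F_0-G_0)(x).
$$

*In particular, by symmetry, $\mu_0=\nu_0$ implies $\mu_t=\nu_t$ for all $t$.*

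*Proof.* **Step 1: the equation for the harmonic extension.** For $z=x+iy$ with $y>0$, let

$$
f(s)=\arctan\frac{x-s}{y},\qquad P(s)=-f'(s)=\frac{y}{(s-x)^2+y^2}=\operatorname{Im}\frac1{s-z}.
$$

Put $u(t,x,y)=\mu_t(f)$, $v(t,x,y)=\nu_t(f)$ and $w=u-v$. These functions are bounded and harmonic in $(x,y)$. They and their spatial derivatives are jointly continuous in $(t,x,y)$. By Fubini's theorem,

$$
w(t,x,y)=\int P(s)\,(F_t-G_t)(s)\,ds,\qquad\text{where }\int P(s)\,ds=\pi. \tag{5}
$$

Differentiating under the integral gives

$$
u_x=\int P\,d\mu_t\ge0,\qquad y\,u_y=\int(s-x)P\,d\mu_t,\qquad u_y+iu_x=\int\frac{\mu_t(ds)}{s-z}.
$$

Since

$$
\frac{f'(r)-f'(s)}{r-s}=\operatorname{Im}\frac1{(r-z)(s-z)},
$$

we have $Q(\mu_t,f)=\frac12\operatorname{Im}\big[(u_y+iu_x)^2\big]=u_xu_y$.

Write $b(s)=b(x)+b'(x)(s-x)+\rho(x,s)$. By Lemma 1 we may use $f$ in (2). This gives, in time-integrated form,

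$$
u_t=u_xu_y-b(x)\,u_x-b'(x)\,y\,u_y-\int\rho(x,s)P(s)\,\mu_t(ds). \tag{6}
$$

The same equation holds for $v$ and $\nu_t$.

**Step 2: the remainder is small.** Fix $T,\delta>0$. The family $\{\mu_t,\nu_t:t\le T\}$ is weakly compact, hence tight. So $u$ and $v$ both tend to $\pm\pi/2$ as $x\to\pm\infty$, uniformly for $t\le T$ and $0<y\le1$. Choose $R$ such that

$$
|w(t,x,y)|<\delta\qquad\text{for } |x|\ge R,\quad t\le T,\quad 0<y\le1. \tag{7}
$$

There is a constant $M$ such that

$$
|\rho(x,s)|\le\delta\,|s-x|+M\psi(s)\,(s-x)^2\qquad\text{for }|x|\le R,\quad s\in\mathbb R .
$$

Indeed, by local uniform continuity of $b'$, the first term suffices when $|s-x|$ is below some fixed threshold. Above that threshold, $(s-x)^2\ge c(1+s^2)$ for some $c>0$, and $|\rho|\le|b(s)|+C(1+|s|)$. So the second term suffices there.

Since $|s-x|P\le\frac12$ and $(s-x)^2P\le y$, it follows that $|\rho|P\le\delta/2+My\psi$. Define

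$$
h(t)=M\big(\mu_t(\psi)+\nu_t(\psi)\big),\qquad A=u_xu_y-v_xv_y-b(x)w_x-b'(x)\,y\,w_y .
$$

The function $h$ is integrable on $[0,T]$ by Lemma 1, and $A$ is continuous. By (6), for $|x|\le R$ and $0\le t\le t'\le T$,

$$
w(t',x,y)-w(t,x,y)\le\int_t^{t'}\big[A(\tau,x,y)+\delta+y\,h(\tau)\big]\,d\tau . \tag{8}
$$

**Step 3: the maximum principle.** Let $a=\pi\sup(F_0-G_0)$. Then $a\ge0$, because $F_0-G_0$ vanishes at infinity. For $0<\varepsilon\le1$, put

$$
\eta(t)=\varepsilon e^{\kappa(t-T)},\qquad \phi(t)=a+\delta+2\delta t+\varepsilon\int_0^th(\tau)\,d\tau .
$$

Note that $\eta\le\varepsilon$ on $[0,T]$. We claim that

$$
w(t,x,\eta(t))<\phi(t)\qquad\text{for all } t\in[0,T],\ x\in\mathbb R. \tag{9}
$$

This holds at $t=0$ by (5), and for $|x|\ge R$ by (7). If it fails, there is therefore a first time $t_0>0$ at which equality holds at some point $x_0\in(-R,R)$. Put $y_0=\eta(t_0)$.

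The point $(x_0,y_0)$ maximizes $w(t_0,\cdot,\cdot)$ on the line $y=y_0$. A bounded harmonic function on a half-plane is at most its supremum on the boundary. So this point is also a maximum over the half-plane $y\ge y_0$. Hence $w_x=0$ and $w_y\le0$ at $(t_0,x_0,y_0)$, and at that point

$$
A+\kappa y_0w_y=\big[u_x+(\kappa-b'(x_0))\,y_0\big]\,w_y\le0 . \tag{10}
$$

On the other hand, (9) holds for $t<t_0$. Using (8) and $\eta'(t_0)=\kappa y_0$, we find as $t\uparrow t_0$ that

$$
\begin{aligned}
\phi(t_0)-\phi(t)&<\big[w(t_0,x_0,y_0)-w(t,x_0,y_0)\big]+\big[w(t,x_0,y_0)-w(t,x_0,\eta(t))\big]\\
&\le(t_0-t)\big[A+\delta+\kappa y_0w_y+o(1)\big]+\varepsilon\int_t^{t_0}h,
\end{aligned}
$$

with $A$ and $w_y$ evaluated at $(t_0,x_0,y_0)$. The left side equals $2\delta(t_0-t)+\varepsilon\int_t^{t_0}h$. Thus $A+\kappa y_0w_y\ge\delta$, contradicting (10). This proves (9).

Now let $\varepsilon\to0$ in (9), noting that $h$ does not depend on $\varepsilon$. By (5),

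$$
\pi\,(F_t-G_t)(x)\le a+\delta+2\delta T
$$

at every continuity point $x$ of $F_t-G_t$. Right-continuity extends this to every $x$. Let $\delta\to0$. ∎

## 4. The particle system

The coefficients of (1) are locally Lipschitz on the open chamber $\{x_1<\dots<x_N\}$. So there is a unique strong solution up to the time $\zeta$ at which it has left every compact subset of the chamber. For $f\in C^2$ and $t<\zeta$, Itô's formula and symmetrization in $i,j$ give

$$
L_N(t)(f)=L_N(0)(f)+\int_0^t\big[Q(L_N(\tau),f)+L_N(\tau)(bf')\big]\,d\tau+e_N^f(t), \tag{11}
$$

where

$$
e_N^f(t)=\frac1N\Big(\frac1\beta-\frac12\Big)\int_0^tL_N(\tau)(f'')\,d\tau+\sqrt{\frac2{\beta N^3}}\sum_i\int_0^tf'(\lambda^i)\,dB^i .
$$

**Lemma 3.** *Almost surely $\zeta=\infty$. For $p\ge1$ and $g(x)=(1+x^2)^p$, there is a constant $C$, independent of $N$ and the initial data, such that*

$$
\mathbb E\,L_N(t)(g)\le e^{Ct}L_N(0)(g). \tag{12}
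$$

*Two solutions $\lambda,\tilde\lambda$ driven by the same Brownian motions satisfy*

$$
\sum_i|\lambda^i(t)-\tilde\lambda^i(t)|^p\le e^{-pKt/2}\sum_i|\lambda^i(0)-\tilde\lambda^i(0)|^p . \tag{13}
$$

*Proof.* We have $|g''|\le Cg$, and $bg'\le Cg$ by (3). Also $Q(L_N,g)\le CL_N(g)$, because $g\le g(r)+g(s)$ between $r$ and $s$. So by (11), $e^{-Ct}L_N(t)(g)$ is a nonnegative local supermartingale on $[0,\zeta)$, for a suitable $C$. Such a process is almost surely bounded. Hence the particles stay bounded on the event $\{\zeta<\infty\}$.

Let $H(x)=-\sum_{i<j}\log(x_j-x_i)$. Then $|\nabla H|^2=\sum_{i\ne j}(x_i-x_j)^{-2}=\Delta H$, because the cross terms cancel in cyclic triples. The drift of $H(\lambda(t))$ is therefore

$$
\frac1N\Big(\frac1\beta-1\Big)|\nabla H|^2-\sum_{i<j}\frac{b(\lambda^i)-b(\lambda^j)}{\lambda^i-\lambda^j}.
$$

While all particles lie in $[-R,R]$, this is at most a constant $C_{R,N}$, and $H$ is bounded below. Stop at time $T$, or earlier if a particle leaves $[-R,R]$. Then $H(\lambda(t))-C_{R,N}t$ is a local supermartingale that is bounded below, so it is almost surely bounded.

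Let $R$ and $T$ run through the positive integers. On $\{\zeta<\infty\}$, both the particles and $H$ stay bounded almost surely. The path then stays in a compact subset of the chamber, contradicting the definition of $\zeta$. So $\zeta=\infty$, and the supermartingale property gives (12).

For (13), the differences $d_i=\lambda^i-\tilde\lambda^i$ are $C^1$ in time and satisfy

$$
\dot d_i=-\frac1N\sum_{j\ne i}\frac{d_i-d_j}{(\lambda^i-\lambda^j)(\tilde\lambda^i-\tilde\lambda^j)}+b(\lambda^i)-b(\tilde\lambda^i).
$$

The denominators are positive and symmetric in $i,j$. For $p>1$, multiply by $p|d_i|^{p-1}\operatorname{sgn}d_i$ and sum over $i$. This multiplier is increasing in $d_i$, so each pair $\{i,j\}$ contributes a nonpositive amount. Since $b'\le-K/2$, we get

$$
\frac d{dt}\sum_i|d_i|^p\le-\frac{pK}2\sum_i|d_i|^p .
$$

This proves (13) for $p>1$. Let $p\downarrow1$ for the remaining case. ∎

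## 5. Proof of (a) and (b)

Every $\mu_0\in\mathcal P(\mathbb R)$ is a weak limit of empirical measures of $N$ distinct points; an explicit choice appears in Section 6. So assume $L_N(0)\to\mu_0$ weakly.

Choose a countable set $D\subset C_c^2$ such that each $f\in C_c^2$ is a $C^2$-limit of elements of $D$ supported in a common compact set. For $f\in D$, Doob's inequality gives

$$
\mathbb E\sup_{t\le T}|e_N^f(t)|^2\le C_{f,T}\,N^{-2},
$$

which is summable in $N$. So almost surely $e_N^f\to0$ locally uniformly in time, for all $f\in D$. Fix such an outcome. The rest of the argument is deterministic.

By (11), for each $f\in D$ the functions $t\mapsto L_N(t)(f)-e_N^f(t)$ are Lipschitz, uniformly in $N$. By the Arzelà–Ascoli theorem and a diagonal argument, every subsequence has a further subsequence along which $L_N(t)(f)$ converges locally uniformly in $t$ for all $f\in D$. By density, the same holds for all $f\in C_0(\mathbb R)$. By the Riesz representation theorem, the limit is $\mu_t(f)$, where $(\mu_t)$ is a vaguely continuous curve of measures of mass at most one, starting from $\mu_0$.

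For $f\in C_c^2$, the function $bf'$ lies in $C_0(\mathbb R)$, and $(f'(r)-f'(s))/(r-s)$ lies in $C_0(\mathbb R^2)$. So vague convergence suffices to pass to the limit in (11). This gives (2) for $f\in D$, and then for all $f\in C_c^2$ by approximation.

By Lemma 1, $(\mu_t)$ is a weak solution. By Proposition 2, it is the only one starting from $\mu_0$. This proves (a).

The limit therefore depends neither on the subsequence nor on the outcome, and the whole sequence converges. In particular, $L_N(t_N)\to\mu_t$ vaguely whenever $t_N\to t$. Since $\mu_t$ has mass one, this convergence is weak. That is equivalent to convergence in $C([0,T],\mathcal P(\mathbb R))$ for every $T$.

Finally, $L_N(t)^{\otimes k}\to\mu_t^{\otimes k}$ weakly, almost surely. Bounded convergence completes the proof of (b). ∎

## 6. Proof of (c) and (d)

We use three textbook facts about $W_p$ [V1, V2].

- It is lower semicontinuous under weak convergence.
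- On the line, $W_p^p=\int_0^1|q-\tilde q|^p$, where $q$ and $\tilde q$ are the quantile functions of the two measures.
- For measures with finite $p$-th moments, $W_p$ convergence is equivalent to weak convergence together with uniform integrability of $|x|^p$.

**Proof of (c).** We may assume $W_p(\mu_0,\nu_0)<\infty$. Let $q,\tilde q$ be the quantile functions of $\mu_0,\nu_0$. Start two systems, driven by the same Brownian motions, from

$$
\lambda^i(0)=q\Big(\frac{i-\alpha}N\Big)+\frac i{N^2},\qquad \tilde\lambda^i(0)=\tilde q\Big(\frac{i-\alpha}N\Big)+\frac i{N^2},\qquad 0<\alpha<1.
$$

Both configurations are strictly ordered. Their empirical measures converge weakly to $\mu_0$ and $\nu_0$ for any choice of $\alpha=\alpha_N$.

The average over $\alpha$ of $\frac1N\sum_i|\lambda^i(0)-\tilde\lambda^i(0)|^p$ is $W_p^p(\mu_0,\nu_0)$. Choose $\alpha_N$ for which this quantity is at most its average. Then (13) gives

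$$
W_p\big(L_N(t),\tilde L_N(t)\big)\le e^{-Kt/2}\,W_p(\mu_0,\nu_0).
$$

Let $N\to\infty$, using (a), (b) and lower semicontinuity. ∎

**Proof of (d).** Let $\theta_R(x)=R\tanh(x/R)$. Let $\tilde\lambda$ start from the points $\theta_R(\lambda^i(0))$, with the same Brownian motions as $\lambda$. For all real $x,\tilde x$ and all $m>0$,

$$
|x|^p\mathbf 1_{|x|>2m}\le2^p|x-\tilde x|^p+2^pm^{-p}|\tilde x|^{2p},
$$

since either $|x-\tilde x|$ or $|\tilde x|$ is at least $|x|/2$. Apply (13) to the first term and (12) to the second. For all $N$ and all $t\le T$,

$$
\mathbb E\,L_N(t)\big(|x|^p\mathbf 1_{|x|>2m}\big)\le2^pe^{p\kappa T}\sup_nL_n(0)\big(|x-\theta_R(x)|^p\big)+C_{R,T}\,m^{-p}.
$$

By (b) and the portmanteau theorem, the same bound holds for $\mu_t$.

The function $|x-\theta_R(x)|$ is at most $|x|$ and tends to zero locally uniformly as $R\to\infty$. By hypothesis, $|x|^p$ is uniformly integrable for the measures $L_n(0)$. So the supremum on the right tends to zero as $R\to\infty$. Letting $m\to\infty$ and then $R\to\infty$ shows that $|x|^p$ is uniformly integrable for the family $\{\mathbb EL_N(t),\,\mu_t: N\ge1,\ t\le T\}$.

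If $t_N\to t$ in $[0,T]$, then $\mathbb EL_N(t_N)$ and $\mu_{t_N}$ both converge weakly to $\mu_t$, by (b) and weak continuity. By uniform integrability, both converge in $W_p$. Compactness of $[0,T]$ gives (d). ∎

**Remark.** Theorem 1.3 of [LLX] also records that the free entropy $\Sigma_V(\mu)=-\iint\log|r-s|\,\mu(dr)\mu(ds)+\mu(V)$ is $K$-convex along $W_2$-geodesics. We did not need this known fact. It follows from the formula

$$
\Sigma_V(\mu)=-2\iint_{0<\alpha<\alpha'<1}\log\big(q(\alpha')-q(\alpha)\big)\,d\alpha\,d\alpha'+\int_0^1V(q(\alpha))\,d\alpha,
$$

because geodesics are affine in the quantile function $q$, the function $-\log$ is convex, and $V''\ge K$.
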